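\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\ball}{\mathbb{B}_2}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Minimax Rates and Phase Transition for\\
User-Level Locally Private Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ users each hold $T$ observations and must protect the whole collection under local differential privacy. Kent, Berrett and Yu found, up to logarithmic factors, the minimax risk of estimating a $d$-dimensional mean in this model, and showed that it stops improving once $T$ is large.

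We give a short, self-contained proof of their theorem. The main idea is that a user should stop summing the data when the sum leaves a ball, instead of clipping the sample mean. The stopped sum is bounded, and Wald's identity gives its expectation exactly. There is then no clipping bias to control, no change of basis and no assignment of users to co-ordinates. The argument also removes the logarithmic factors and all conditions on the parameters.
\end{abstract}

\section{Introduction}

Under local differential privacy (LDP), data are randomised before they leave their owner \citep{Warner,DJW}. In the \emph{user-level} version, each person owns many observations and a single privacy budget $\alpha$ has to cover all of them. \citet{KBY}, hereafter KBY, determined how well a bounded $d$-dimensional mean can be estimated in this model. The risk falls roughly like $1/T$ in the number $T$ of observations per user, until $T$ is exponentially large in $n\min\{\alpha,\alpha^2\}/d$, and then levels off. This is their Theorem~6, and it is the result we reprove. We also reprove their Theorem~1, the general bound that explains the plateau.

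The usual route to an upper bound is to localise the mean roughly, clip each user's average to the region found, and add noise \citep{Levy,Girgis,BassilySun,KBY,Zhao,Pla}. Clipping causes bias, and controlling the bias takes tail bounds and costs a logarithm. In KBY the procedure runs one co-ordinate at a time. Data in a Euclidean ball must therefore first be rotated at random, and users must be assigned to co-ordinates differently for $\alpha\le1$, $1<\alpha\le d$ and $\alpha>d$. The shortest treatment we know is that of \citet{Zhao}, who replace the rotation by Kashin's representation. They keep the clipping and a three-way assignment, lose a factor $\log n$, and work below the phase transition. For Bernoulli data in that range, \citet{ALS} avoid the logarithm by inverting a binomial tail probability.

For the lower bound, KBY combine Fano's inequality with the framework of \citet{ACST}. They argue separately for small and large $\alpha$, and the second argument needs $n\alpha^2\gtrsim d^2$. At the item level, \citet{BCO} showed that Fisher information gives a more direct route.

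\subsection{General Setup}

User $i\in\{1,\dots,n\}$ holds $X^{(i)}=(X^{(i)}_1,\dots,X^{(i)}_T)$, and all $nT$ observations are i.i.d.\ from some $P\in\mathcal P$. The users speak in order. User $i$ releases $Y_i\sim Q_i(\cdot\mid X^{(i)},Y_{1:i-1})$, with values in a separable metric space. The mechanism $Q=(Q_i)$ is user-level \emph{$\alpha$-LDP} if
\begin{equation}\label{eq:ldp}
Q_i(S\mid x,y_{1:i-1})\le e^{\alpha}\,Q_i(S\mid x',y_{1:i-1})\qquad\text{for all } i,\ S,\ x,\ x',\ y_{1:i-1}.
\end{equation}
Let $\theta(P)$ be the target, let $\rho$ be a metric on $\Theta=\theta(\mathcal P)$, and let $\Phi$ be non-decreasing with $\Phi(0)=0$. The minimax risk is
\[
\Risk_{n,T,\alpha}(\mathcal P)=\inf_{Q,\,\hat\theta}\ \sup_{P\in\mathcal P}\ \E\,\Phi\bigl(\rho(\hat\theta(Y_{1:n}),\theta(P))\bigr),
\]
where $Q$ ranges over $\alpha$-LDP mechanisms. Following KBY, $T=\infty$ means that every user holds $\theta(P)$ itself.

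\subsection{Contributions}

\begin{itemize}
\item In Section~\ref{sec:inf} we isolate two elementary facts about privacy, each valid for all $\alpha>0$. They give Theorem~1 of KBY in a few lines, with a stronger lower bound.
\item In Section~\ref{sec:mean} we prove Theorem~6 of KBY with no logarithmic loss and no condition on $n,T,d,\alpha$. One estimator, working directly in $\mathbb R^d$, and one lower bound serve both the $\ell_2$- and the $\ell_\infty$-ball. The key step is the stopping rule of Section~\ref{sec:refine}.
\end{itemize}
The appendices contain complete proofs. They use no result from KBY or from any other work on privacy.

\subsection{Notation}

Throughout,
\[
a=\min\{\alpha,\alpha^2\},\qquad z=\min\{a,d\}.
\]
We write $\|\cdot\|$ for the Euclidean norm, $\ball$ for its unit ball in $\mathbb R^d$, and $\wedge,\vee$ for minimum and maximum. The letters $c,C$ denote positive absolute constants, and $u\lesssim v$ means $u\le Cv$.

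Two textbook facts are used \citep[Chapters 2 and 5]{Wainwright}. First, for $0<\epsilon\le1$ the ball $\ball$ contains an $\epsilon$-cover of itself with at most $(3/\epsilon)^d$ points. Second, a centred variable $\zeta$ confined to an interval of length $\ell$ satisfies $\E e^{u\zeta}\le e^{u^2\ell^2/8}$ (Hoeffding's lemma). Hence a sum of $J$ independent such variables is at least $t>0$ with probability at most $e^{-2t^2/(J\ell^2)}$ (Hoeffding's inequality).

\section{Infinite Observations per User}\label{sec:inf}

\subsection{Two Facts about Privacy}

All our procedures use one form of randomised response. Put
\[
k=1\vee\lfloor\alpha\rfloor,\qquad \gamma=\tanh\{\alpha/(2k)\}.
\]
Fix a distribution for a random \emph{seed} $\xi$ and a function $f(\xi,x)\in[-1,1]$. A user with data $x$ \emph{reports $f$} by releasing $k$ independent pairs $(\xi,W)$. In each pair, $\xi$ is a fresh seed and $W\in\{-1,1\}$ is a coin with
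\[
\E[W\mid\xi,x]=\gamma f(\xi,x).
\]
Part (i) of the next lemma drives the upper bounds, and part (ii) drives the lower bounds.

\begin{lemma}\label{lem:basic}
Let $\alpha>0$.
\begin{enumerate}
\item[(i)] Reporting $f$ is $\alpha$-LDP, and $k\gamma^2\ge a/5$.
\item[(ii)] If $e^{-\alpha}\le L\le e^{\alpha}$ and $\E L=1$, then $\E L^2\le e^{a}$.
\end{enumerate}
\end{lemma}

\subsection{General Minimax Rates}

\begin{theorem}\label{thm:general}
Let $N(\Delta)$ be the $\Delta$-covering number of $(\Theta,\rho)$. For all $\Delta>0$ and $T\in\mathbb N\cup\{\infty\}$,
\begin{align}
\Risk_{n,T,\alpha}(\mathcal P)&\ge\Phi(\Delta)\Bigl(1-\sqrt{e^{na}/N(2\Delta)}\Bigr),\label{eq:genlow}\\
\Risk_{n,\infty,\alpha}(\mathcal P)&\le\Phi(\Delta)+\Phi(\operatorname{diam}\Theta)\,N(\Delta)\,e^{-na/20}.\label{eq:genup}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:general}. The lower bound is a packing argument in the style of \citet{HT}. For the upper bound, users report a random sign attached to the nearby point of a cover, as in \citet{BassilySmith}.

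\begin{remark}
Inequality \eqref{eq:genup} is the upper bound in Theorem~1 of KBY. Their lower bound has the factor $\frac12\{1-(12na+\log2)/\log N(2\Delta)\}$ in place of the bracket in \eqref{eq:genlow}. To compare, put $u=\log N(2\Delta)-na$. If $u\le\log2$, their factor is not positive. Otherwise it is at most $\frac12(1-u^{-1}\log2)$, which is at most $1/4$ for $u\le\log4$ and at most $1/2$ always. Our bracket $1-e^{-u/2}$ exceeds $1/4$ for $u>\log2$ and exceeds $1/2$ for $u>\log4$. So \eqref{eq:genlow} implies their bound.
\end{remark}

\section{Mean Estimation}\label{sec:mean}

Let $\mathcal P_d$ and $\mathcal P_d'$ be the classes of distributions on $[-1,1]^d$ and on $\ball$ respectively. The target is the mean $\theta$ and the loss is $\|\hat\theta-\theta\|^2$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n,T,d\in\mathbb N$ and $\alpha>0$,
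\[
c\max\Bigl\{1\wedge\frac{d}{nTz},\ e^{-2na/d}\Bigr\}
\ \le\ \frac{\Risk_{n,T,\alpha}(\mathcal P_d)}{d}
\ \le\ \Risk_{n,T,\alpha}(\mathcal P_d')
\ \le\ 1\wedge C\Bigl(\frac{d}{nTz}+e^{-cna/d}\Bigr).
\]
\end{theorem}

The middle inequality follows on dividing the data by $\sqrt d$, and the estimator $0$ has risk at most $1$ on $\mathcal P_d'$. So only one upper bound and one lower bound need proof. These are in Appendices~\ref{app:upper} and~\ref{app:lower}.

\begin{remark}
Theorem~6 of KBY assumes $na>\widetilde Cd\log(ed)$ for an absolute constant $\widetilde C$, and states that
\begin{align*}
\frac{d^2}{nTz}\vee e^{-Cna/d}&\lesssim\Risk_{n,T,\alpha}(\mathcal P_d)\lesssim\frac{d^2\log(nTz/d)}{nTz}+e^{-cna/d},\\
\frac{d}{nTz}\vee e^{-Cna/d}&\lesssim\Risk_{n,T,\alpha}(\mathcal P_d')\lesssim1\wedge\Bigl(\frac{d\log^2(nTz)}{nTz}+e^{-cna/d}\Bigr).
\end{align*}
The second line further assumes $n\alpha^2>\widetilde Cd^2$ when $\alpha>1$. The logarithms are to be read as bounded away from zero, which matters only when $n=T=1$ and $z=d$. For $\widetilde C$ large, the first assumption gives $nTz\ge d$ and $de^{-cna/d}\le e^{-cna/(2d)}$. Both lines therefore follow from Theorem~\ref{thm:main}, without the logarithms and without the second assumption.
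\end{remark}

The estimator for $\mathcal P_d'$ is given in Algorithm~\ref{alg}. We describe its two stages in turn.

\subsection{Localisation Procedure}

With finite $T$, the users' sample means $\bar X^{(i)}$ agree only up to order $T^{-1/2}$. We therefore replace the independent signs behind \eqref{eq:genup} by random functions that are correlated at that scale, namely the Fourier features of \citet{RR}. Let
\begin{equation}\label{eq:psi}
\xi=(g,u),\qquad g\sim\mathcal N(0,\tfrac{T}{64}I_d),\qquad u\sim\mathrm{Unif}[0,2\pi],\qquad\psi(\xi,x)=\cos(\langle g,x\rangle+u),
\end{equation}
with $g$ and $u$ independent. Averaging over $u$ and then over $g$ gives
\begin{equation}\label{eq:kernel}
\E\,\psi(\xi,x)\psi(\xi,w)=\tfrac12K(x,w),\qquad K(x,w)=e^{-T\|x-w\|^2/128}.
\end{equation}
Half of the users report $\psi(\xi,\bar X^{(i)})$. The statistician picks the point $m$ of a cover that correlates best with their coins.

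\subsection{Refinement Procedure}\label{sec:refine}

Given $m\in\ball$, each remaining user, with data $X_1,\dots,X_T$, computes
\begin{equation}\label{eq:stop}
S_t=\sum_{s\le t}(X_s-m),\qquad\tau=T\wedge\min\{t:\|S_t\|>42\sqrt T\},\qquad V=\Bigl(\frac{S_\tau}{\sqrt T},\frac{\tau}{T}\Bigr)\in\mathbb R^{d+1}.
\end{equation}
The steps have length at most $2$, so $\|S_\tau\|\le44\sqrt T$. Hence $\|V\|\le45$ for \emph{every} data set and every $m\in\ball$, and $V$ can be privatised as it stands. At the same time the identity of \citet{Wald} gives
\[
\E S_\tau=(\theta-m)\,\E\tau
\]
exactly, for every $P$. So $\theta-m$ is a ratio of two expectations, and $\E V$ contains both. It remains only to check that the denominator is not small.

\begin{algorithm}[ht]
\caption{\textsc{StoppedMean}, for $n\ge2$ users with $T$ observations each in $\ball$}\label{alg}
\begin{algorithmic}[1]
\State Let $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Fix a $T^{-1/2}$-cover $\mathcal C\subset\ball$ of $\ball$ with $|\mathcal C|\le(3\sqrt T)^d$.
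\State Each user $i\le n_1$ reports $\psi(\xi,\bar X^{(i)})$, with seeds as in \eqref{eq:psi}.
\State Let $m$ maximise $F(w)=\sum W\psi(\xi,w)$ over $w\in\mathcal C$. The sum is over the $n_1k$ pairs released in line 2.
\State Each user $i>n_1$ computes $V$ by \eqref{eq:stop} and reports $(\|V\|/45)\operatorname{sign}\langle g,V\rangle$, with seeds $g\sim\mathcal N(0,I_{d+1})$.
\State Let $\hat V=(\hat U,\hat p)\in\mathbb R^d\times\mathbb R$ be the average of $45\sqrt{\pi/2}\,Wg/\gamma$ over the $n_2k$ pairs released in line 4.
\State Let $\tilde p=\hat p\vee\frac12$ and $\tilde\theta=m+\hat U/(\tilde p\sqrt T)$. \Return the projection $\hat\theta$ of $\tilde\theta$ onto $\ball$.
\end{algorithmic}
\end{algorithm}

Each user reports one function with values in $[-1,1]$, so Algorithm~\ref{alg} is $\alpha$-LDP by Lemma~\ref{lem:basic}(i).

\subsection{Discussion}

A stopped sum is bounded by construction and has no truncation bias, so its analysis needs only a variance bound. In the Euclidean norm this bound does not depend on $d$. This is why sub-Gaussian norm estimates, random rotations and Kashin's representation all drop out.

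We have not seen stopping used in place of clipping in private estimation, although exit times are familiar messages in decentralised sequential estimation \citep{Fellouris}. The other ingredients are known.
\begin{itemize}
\item The two-stage plan is that of the works cited in the introduction, and the cap on $T$ in Appendix~\ref{app:upper} is from KBY.
\item Line 4 is a Gaussian form of the $\ell_2$-mechanism of \citet{DJW}; see also \citet{AFT}. Fourier features have been used for private kernel methods by \citet{ZMW} and \citet{WNM}.
\item Splitting the budget into $\lfloor\alpha\rfloor$ parts appears in \citet{ALS}. Splitting a user into several users appears, for the central model, in \citet{KMMMU}.
\item Our proof of the lower bound $d/(nTz)$ is the Fisher information method of \citet{BCO}, applied to a user's whole sample. Lemma~\ref{lem:basic}(ii) lets us treat all $\alpha$ at once.
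\end{itemize}

\section{Conclusions}

The mean estimation theorem of KBY follows from Hoeffding's inequality, Wald's identity and an integration by parts, and it holds without logarithmic factors. As in KBY, the constants in the two exponents do not match. Line 3 of Algorithm~\ref{alg} searches a set of size exponential in $d$. This is irrelevant to the minimax risk, but the estimators of KBY run in polynomial time and ours does not. We have not revisited their separate theorems on sparse means and densities.

\appendix

\section{Proofs of Results in Section~\ref{sec:inf}}\label{app:general}

Since the message space is separable, the conditional densities used here and in Appendix~\ref{app:lower} have jointly measurable versions.

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) Put $\epsilon=\alpha/k$, so that $\epsilon<2$. The seeds do not depend on the data. Changing the data changes the probability of each of the $k$ coins by a factor of at most $(1+\gamma)/(1-\gamma)=e^{\epsilon}$, which proves privacy. Since $\sinh t\ge t$ for $t\ge0$,
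\[
k\gamma^2=\frac{k\sinh^2(\epsilon/2)}{1+\sinh^2(\epsilon/2)}\ge\frac{k\epsilon^2}{4+\epsilon^2}\ge\frac{k(\epsilon\wedge\epsilon^2)}{5}=\frac a5 .
\]

(ii) Taking expectations in $(L-e^{-\alpha})(e^{\alpha}-L)\ge0$ gives $\E L^2\le2\cosh\alpha-1$. This is at most $e^{\alpha}$. It is also at most $e^{\alpha^2}$, by comparing power series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\leavevmode

\step{The Lower Bound.}
For any finite $J\le N(2\Delta)$, we can greedily choose $\theta(P_1),\dots,\theta(P_J)$ at mutual distances greater than $2\Delta$. Let $M_j$ be the law of $Y_{1:n}$ under $P_j$. Under each $M_j$, the law of $Y_i$ given the past is a mixture over $x$ of the measures $Q_i(\cdot\mid x,Y_{1:i-1})$. By \eqref{eq:ldp}, any two such mixtures have a density ratio in $[e^{-\alpha},e^{\alpha}]$. The likelihood ratio $dM_j/dM_1$ is a product of $n$ such ratios, so Lemma~\ref{lem:basic}(ii), applied conditionally $n$ times, gives
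\[
\E_{M_1}(dM_j/dM_1)^2\le e^{na}.
\]
The events $A_j=\{\rho(\hat\theta,\theta(P_j))\le\Delta\}$ are disjoint, so $M_1(A_j)\le1/J$ for some $j$. By the Cauchy--Schwarz inequality, $M_j(A_j)\le\sqrt{e^{na}/J}$. Off $A_j$ the loss under $P_j$ is at least $\Phi(\Delta)$, and \eqref{eq:genlow} follows.

\step{The Upper Bound.}
Let $\theta_1,\dots,\theta_N$ be a $\Delta$-cover with $N=N(\Delta)$, and let $j$ be the first index with $\rho(\theta,\theta_j)\le\Delta$. With seeds uniform on $\{-1,1\}^N$, every user reports $\xi_j$. Output the $\theta_l$ that maximises $\sum W\xi_l$.

For $l\ne j$, the $nk$ variables $W(\xi_j-\xi_l)$ are independent. They equal $0$, $2$ and $-2$ with probabilities $1/2$, $(1+\gamma)/4$ and $(1-\gamma)/4$. By Chernoff's method, their sum is non-positive with probability at most
\[
\Bigl(\inf_{t>0}\Bigl\{\frac12+\frac{1+\gamma}{4}e^{-t}+\frac{1-\gamma}{4}e^{t}\Bigr\}\Bigr)^{nk}
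=\Bigl(\frac{1+\sqrt{1-\gamma^2}}{2}\Bigr)^{nk}\le e^{-nk\gamma^2/4}\le e^{-na/20}.
\]
A union bound over $l$ gives \eqref{eq:genup}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} Upper Bound}\label{app:upper}

Fix $P\in\mathcal P_d'$, and note that $\E\|X_t-\theta\|^2\le1$. In Steps 1--3 we assume $\alpha\le d$, so that $z=a$, and we write $\nu=na/d\le n$. The goal is
\begin{equation}\label{eq:goal}
\Risk_{n,T,\alpha}(\mathcal P_d')\lesssim\frac1{\nu T}+e^{-c\nu}.
\end{equation}
If $\nu<2$, the estimator $0$ achieves this. We may thus assume $\nu\ge2$, so that $n\ge2$ and $n_1,n_2\ge n/3$.

\step{Step 1: Localisation.}
Call a user \emph{typical} if $\|\bar X^{(i)}-\theta\|\le3/\sqrt T$. By Markov's inequality, each user is typical with probability at least $8/9$. By Hoeffding's inequality, at least three quarters of the first $n_1$ users are typical, except with probability $e^{-n_1/30}$. Condition on data for which this holds.

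Let $w_0\in\mathcal C$ be within $1/\sqrt T$ of $\theta$, and let $w\in\mathcal C$ be further than $20/\sqrt T$ from $\theta$. The difference $K(\bar X^{(i)},w_0)-K(\bar X^{(i)},w)$ is at least $e^{-4^2/128}-e^{-17^2/128}>3/4$ for a typical user, and at least $-1$ for any user. By \eqref{eq:kernel}, the conditional mean of $F(w_0)-F(w)$ is therefore at least
\[
\frac{n_1k\gamma}{2}\Bigl(\frac34\cdot\frac34-\frac14\Bigr)\ge\frac{n_1k\gamma}{8}.
\]
Now $F(w_0)-F(w)$ is a sum of $n_1k$ conditionally independent terms in $[-2,2]$. By Hoeffding's inequality and Lemma~\ref{lem:basic}(i), it is non-positive with probability at most $e^{-n_1k\gamma^2/512}\le e^{-c_0na}$, where $c_0=1/7680$. A union bound over $w$ gives
\begin{equation}\label{eq:loc}
\Pp\bigl(\|m-\theta\|>20/\sqrt T\bigr)\le e^{-n_1/30}+1\wedge\bigl(3\sqrt Te^{-c_0\nu}\bigr)^d\le4\sqrt Te^{-c_0\nu}.
\end{equation}

\step{Step 2: Refinement.}
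Condition on $m$, and suppose that $\delta=\sqrt T(\theta-m)$ has $\|\delta\|\le20$. For a user in the second group, consider
\[
D=S_\tau-\tau(\theta-m)=\sum_{t=1}^T\mathbf 1\{\tau\ge t\}(X_t-\theta).
\]
The event $\{\tau\ge t\}$ depends only on $X_1,\dots,X_{t-1}$, so the summands are centred and orthogonal. Thus $\E D=0$ and $\E\|D\|^2\le T$. The second fact gives $\E\|S_\tau\|\le\sqrt T+20\sqrt T$, whence $\Pp(\tau<T)\le\Pp(\|S_\tau\|>42\sqrt T)\le1/2$. Together with the first, this shows that
\begin{equation}\label{eq:wald}
\E V=(p\delta,\,p),\qquad\text{where }p=\E\tau/T\ge1/2.
\end{equation}

For standard Gaussian $g$ and $v\neq0$, we have $\E[g\operatorname{sign}\langle g,v\rangle]=\sqrt{2/\pi}\,v/\|v\|$. Given the data, the vectors averaged in line 5 are therefore independent, each has mean equal to its user's $V$, and each has second moment $45^2\pi(d+1)/(2\gamma^2)$. Adding the variance due to the data and the variance due to the reports,
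\[
\E\|\hat V-\E V\|^2\le\frac{45^2}{n_2}\Bigl(1+\frac{\pi(d+1)}{2k\gamma^2}\Bigr)\lesssim\frac1n+\frac{d}{na}\lesssim\frac1\nu .
\]
By \eqref{eq:wald} we have $|\tilde p-p|\le|\hat p-p|$, and by definition
\[
\tilde p\sqrt T\,(\tilde\theta-\theta)=(\hat U-p\delta)+(p-\tilde p)\delta .
\]
The right-hand side has norm at most $21\|\hat V-\E V\|$. Since $\tilde p\ge1/2$ and projection onto $\ball$ does not increase the error,
\begin{equation}\label{eq:ref}
\E\bigl[\|\hat\theta-\theta\|^2\bigm|m\bigr]\lesssim\frac{1}{\nu T}.
\end{equation}

\step{Step 3: Capping $T$.}
The loss never exceeds $4$. So \eqref{eq:loc} and \eqref{eq:ref} bound the risk of Algorithm~\ref{alg} by a constant times $1/(\nu T)+\sqrt Te^{-c_0\nu}$. Run the algorithm with only $T^*=T\wedge\lceil e^{c_0\nu}\rceil$ observations per user. Then
\[
\frac1{\nu T^*}+\sqrt{T^*}e^{-c_0\nu}\le\frac1{\nu T}+e^{-c_0\nu}+\sqrt2\,e^{-c_0\nu/2},
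\]
which proves \eqref{eq:goal}.

\step{Step 4: The Case $\alpha>d$.}
Here $a=\alpha$ and $z=d$. Put $b=T\wedge\lfloor\alpha/d\rfloor$. Let each user act as $b$ consecutive users, each with budget $d$ and with a separate block of $\lfloor T/b\rfloor\ge T/(2b)$ observations. Likelihood ratios multiply and $bd\le\alpha$, so this is $\alpha$-LDP. Applying \eqref{eq:goal} to these $nb$ users, for whom $\nu=nb$, gives
\[
\Risk_{n,T,\alpha}(\mathcal P_d')\lesssim\frac1{nT}+e^{-cnb}.
\]
If $b=T$, the last term is at most $1/(cnT)$. Otherwise $b\ge\alpha/(2d)$, and it is at most $e^{-cna/(2d)}$. \qed

\section{Proof of Theorem~\ref{thm:main} Lower Bound}\label{app:lower}

\step{Step 1: The $T$-Independent Term.}
A Euclidean ball of radius $r$ has volume at most $(2\pi er^2/d)^{d/2}$, because the $\mathcal N(0,r^2I_d/d)$ density is at least the reciprocal of this number on the centred ball. Hence $\Theta=[-1,1]^d$ has $N(2\Delta)\ge\{d/(2\pi e\Delta^2)\}^{d/2}$. Choose $\Delta$ so that this bound equals $4e^{na}$. Then \eqref{eq:genlow} gives
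\[
\Risk_{n,T,\alpha}(\mathcal P_d)\ge\frac{\Delta^2}{2}\ge\frac{d}{64\pi e}\,e^{-2na/d}.
\]

\step{Step 2: Fisher Information of the Messages.}
For $\theta\in[-\frac12,\frac12]^d$, let an observation consist of independent signs with means $\theta_1,\dots,\theta_d$. A user's data $x\in\{-1,1\}^{T\times d}$ have mass function $p_\theta(x)=\prod_{t,j}(1+\theta_jx_{tj})/2$. The score $s=\nabla_\theta\log p_\theta$ has co-ordinates $s_j=\sum_tx_{tj}/(1+\theta_jx_{tj})$. The $Td$ summands are independent, centred and lie in $[-2,2]$. So, using Hoeffding's lemma for the second bound,
\begin{equation}\label{eq:score}
\E\|s\|^2\le4Td,\qquad\E e^{\langle u,s\rangle}\le e^{2T\|u\|^2}\quad(u\in\mathbb R^d).
\end{equation}

Fix an $\alpha$-LDP mechanism and a reference input $x_0$. Let $q_i(y_{1:i}\mid x)$ be the density of $Q_i(\cdot\mid x,y_{1:i-1})$ with respect to $Q_i(\cdot\mid x_0,y_{1:i-1})$. There are finitely many inputs, so we may take these densities to be positive and to satisfy $q_i(\cdot\mid x)\le e^\alpha q_i(\cdot\mid x')$ everywhere. With respect to the law of $Y_{1:n}$ when every user holds $x_0$, the messages have density
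\[
h_\theta(y)=\prod_{i=1}^n\sum_xq_i(y_{1:i}\mid x)\,p_\theta(x),
\]
which is a polynomial in $\theta$. Differentiating and using Bayes' rule,
\[
\nabla_\theta\log h_\theta(Y)=\sum_{i=1}^nD_i,\qquad D_i=\E\bigl[s(X^{(i)})\bigm|Y_{1:i}\bigr]=\sum_xp_\theta(x)L_i(x)s(x),
\]
where $L_i(x)=q_i(Y_{1:i}\mid x)/\sum_{x'}q_i(Y_{1:i}\mid x')p_\theta(x')$. For fixed $Y_{1:i}$, the function $L_i$ lies in $[e^{-\alpha},e^\alpha]$ and has mean one under $p_\theta$. By Jensen's inequality, the Cauchy--Schwarz inequality, Lemma~\ref{lem:basic}(ii) and \eqref{eq:score}, for every $u\in\mathbb R^d$,
\[
e^{2\langle u,D_i\rangle}\le\Bigl(\sum_xp_\theta(x)L_i(x)e^{\langle u,s(x)\rangle}\Bigr)^2\le e^{a+8T\|u\|^2}.
\]
Taking $u=D_i/(8T)$ gives $\|D_i\|^2\le8Ta$. We also have $\E\|D_i\|^2\le\E\|s\|^2\le4Td$. Since $X^{(i)}$ is independent of $Y_{1:i-1}$, the $D_i$ are martingale differences. Therefore the score of the messages is centred, and
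\begin{equation}\label{eq:fisher}
\E\|\nabla_\theta\log h_\theta(Y)\|^2=\sum_{i=1}^n\E\|D_i\|^2\le8nTz .
\end{equation}

\step{Step 3: The $T$-Dependent Term.}
We finish with the van Trees argument \citep{GL}. Draw $\theta$ from the density $\lambda(\theta)=\prod_j2\cos^2(\pi\theta_j)$ on $[-\frac12,\frac12]^d$. It vanishes on the boundary and satisfies $\E\|\nabla\log\lambda\|^2=4\pi^2d$. Let $G=\nabla_\theta\log\{\lambda(\theta)h_\theta(Y)\}$. The cross term in $\E\|G\|^2$ vanishes, so \eqref{eq:fisher} gives $\E\|G\|^2\le8nTz+4\pi^2d$.

Let $\hat\theta$ be any estimator. Projecting it onto the cube, we may assume that it is bounded. Integration by parts in $\theta$ gives $\E\langle\hat\theta-\theta,G\rangle=d$. By the Cauchy--Schwarz inequality,
\[
\E\|\hat\theta-\theta\|^2\ge\frac{d^2}{8nTz+4\pi^2d}\ge\frac{d}{48}\Bigl(1\wedge\frac{d}{nTz}\Bigr).
\]
The worst-case risk over $\mathcal P_d$ is at least this average risk. With Step 1, this completes the proof. \qed

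\end{document}
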